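\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem*{thm*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{FourRemarks}{Four Remarks}

\newcommand{\CL}{\mathrm{CL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sel}{\operatorname{Sel}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hur}{H^1_{\mathrm{ur}}}
\numberwithin{equation}{section}

\begin{document}
\title[Class groups and rank one twists]{Class groups and rank one twists of elliptic curves beyond the exponent $1/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve that has a negative quadratic twist with root number $-1$, and let $g$ be the odd part of $|E_{\mathrm{tor}}(\Q)|$. We count the fundamental discriminants $-X<-D<0$ for which $E_{-D}$ has rank exactly $1$, the group $E_{\mathrm{tor}}(\Q)$ embeds in $\CL(-D)$, and $h(-D)\geq \sqrt D/(20\log\log D)$. For $g>1$ we show that their number is
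$$\gg_\varepsilon X^{\frac12+\frac1{2g-2}-\varepsilon}.$$
Blum, Choi, Hoey, Iskander, Lakein, and Martinez obtained $X^{\frac12-\varepsilon}$, with weaker conditions on the rank and the class number. For $g=1$ we obtain a positive proportion, which is impossible without the hypothesis on root numbers. For torsion of order $3$, $5$, $7$, or $9$, the proof uses only classical results. The other cases also use the $2$-converse theorem and the proof of Goldfeld's conjecture in recent preprints of OpenAI.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sec1}

A negative fundamental discriminant $-D$ determines both an ideal class group $\CL(-D)$ and a quadratic twist $E_{-D}$ of a given elliptic curve $E/\Q$. The typical size of the class number $h(-D)$ is well understood. The known effective lower bounds valid for every $D$ are only of logarithmic size, but $h(-D)\gg\sqrt D/\log\log D$ holds outside a very thin set (see \cite{GS}).

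The typical rank of a twist is the subject of Goldfeld's conjecture \cite{Goldfeld}. Following Smith's work on $2^\infty$-Selmer groups (see \cite{Smith}), two recent preprints \cite{OAI1,OAI2} prove the following.

\begin{thm*}[OpenAI]
Let $E/\Q$ be an elliptic curve.
\begin{enumerate}
\item[(C)] If the $2^\infty$-Selmer group of $E$ has corank at most $1$, then the analytic rank and the Mordell--Weil rank of $E$ both equal this corank.
\item[(G)] The twist $E_d$ has analytic rank at most $1$ for all but $o(X)$ square-free $d$ with $|d|\leq X$.
\end{enumerate}
\end{thm*}

The odd part of $\CL(-D)$ is much less accessible. For odd $g\geq3$, the heuristics of Cohen and Lenstra \cite{CL} predict an element of order $g$ for a positive proportion of discriminants. Soundararajan \cite{Sound} produced $\gg X^{\frac12+\frac3{2g+2}-\varepsilon}$ such $D<X$, and Heath-Brown \cite{HB} produced $\gg X^{\frac9{10}-\varepsilon}$ for $g=3$. These families have density zero, so (G) says nothing about them. Beckwith \cite{Beckwith} added congruence conditions to Soundararajan's theorem. This controls the root number of $E_{-D}$, but it does not produce rational points.

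Blum, Choi, Hoey, Iskander, Lakein, and Martinez \cite[Theorem 1.2]{BCHILM} studied the three problems together. They found $\gg X^{\frac12-\varepsilon}$ discriminants for which $E_{-D}$ has positive rank, $E_{\mathrm{tor}}(\Q)$ embeds in $\CL(-D)$, and $h(-D)\gg(\log D)^{r/2}$, where $r$ is the rank of $E$. Their discriminants are values of a binary quartic form, which accounts for the exponent $\frac12$. To our knowledge, this exponent has not been improved for curves with a rational point of order $3$, $5$, or $7$.

Here we pass $\frac12$ by giving up explicit points on the twists. We work with the fields $\Q(\sqrt{-d_0pq})$, where $d_0$ is fixed and $p,q$ lie in a \textit{Chebotarev set}. By this we mean the set of primes with a given Frobenius class in a finite Galois extension of $\Q$, with finitely many primes removed.

\begin{theorem}\label{thm:pairs}
Let $g\geq3$ be odd, let $d_0>0$ be square-free, and let $\cC$ be a Chebotarev set. For every $\varepsilon>0$, there are $\gg X^{\frac12+\frac1{2g-2}-\varepsilon}$ pairs of distinct primes $p,q\in\cC$ with $pq<X$ such that the class group of $\Q(\sqrt{-d_0pq})$ has an element of order $g$.
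\end{theorem}

The closest earlier result is due to Balog and Ono \cite{BO} (see also \cite{BL}), and we follow their overall plan. They applied the circle method to primes in Chebotarev sets, reached the exponent $\frac12+\frac1{2g}$, and deduced results on twists of rank $0$.

To state the main theorem, write $N(E)$ for the conductor and $w(E)$ for the root number. We recall that
\begin{equation}\label{eq:sign}
w(E_{d'})=\operatorname{sign}(dd')\,w(E_d)\quad\text{if $dd'$ is a square in $\Q_p$ for all $p\mid 2N(E)$.}
\end{equation}
We call $E$ \textit{sign-suitable} if $w(E_d)=-1$ for some $d<0$.

\begin{theorem}\label{thm:main}
Let $E/\Q$ be sign-suitable, and let $g$ be the odd part of $|E_{\mathrm{tor}}(\Q)|$. Let $\Psi_E(X)$ be the number of fundamental discriminants $-X<-D<0$ with the following properties.
\begin{enumerate}
\item The twist $E_{-D}$ has Mordell--Weil rank $1$ and analytic rank $1$.
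\item We have $h(-D)\geq \sqrt D/(20\log\log D)$.
\item The group $E_{\mathrm{tor}}(\Q)$ embeds in $\CL(-D)$.
\end{enumerate}
Then for every $\varepsilon>0$ and all large $X$,
$$\Psi_E(X)\gg_{E,\varepsilon} X^{\frac12+\frac1{2g-2}-\varepsilon}\quad\text{if } g>1,\qquad\qquad \Psi_E(X)\gg_E X\quad\text{if } g=1.$$
\end{theorem}

By Mazur's theorem \cite{Mazur}, the possible cases are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c}
$E_{\mathrm{tor}}(\Q)$ & Lower bound & Input from \cite{OAI1,OAI2}\\ \hline
$\Z/3\Z$ & $X^{3/4-\varepsilon}$ & none\\
$\Z/5\Z$ & $X^{5/8-\varepsilon}$ & none\\
$\Z/7\Z$ & $X^{7/12-\varepsilon}$ & none\\
$\Z/9\Z$ & $X^{9/16-\varepsilon}$ & none\\
$\Z/6\Z$, $\Z/12\Z$, $\Z/2\Z\times\Z/6\Z$ & $X^{3/4-\varepsilon}$ & (C)\\
$\Z/10\Z$ & $X^{5/8-\varepsilon}$ & (C)\\
trivial or a $2$-group & $X$ & (G)
\end{tabular}
\end{center}

\begin{FourRemarks}\

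\noindent(1) If $N(E)$ is not a square, then $E$ is sign-suitable, because $w(E_d)=\chi_d(-N(E))w(E)$ for fundamental discriminants $d$ prime to $N(E)$. The hypothesis, which the first assertion of \cite[Theorem 1.2]{BCHILM} does not need, cannot be removed here. Without it no negative twist has analytic rank $1$, and by (G) only $o(X)$ of them have positive rank. Such curves exist (cf.\ \cite{DD}). The curve $y^2+y=x^3+x^2-12x-17$ has discriminant $37^3$ and acquires good reduction over the abelian extension $\Q_{37}(37^{1/4})$ of $\Q_{37}$. Hence $w(E_d)=\operatorname{sign}(d)w(E)$ for all $d$, and one of $E$ and $E_{-1}$ is not sign-suitable.

\noindent(2) The new work is in the case $g>1$. The case $g=1$ is a short deduction from (G) and a theorem of Smith, and the class number bound comes from \cite{GS}. We do not claim that the constants in our counts are effective.

\noindent(3) One expects $\Psi_E(X)\gg X$ for $g>1$ as well, and we do not prove this. It would show that $g\mid h(-D)$ for a positive proportion of $D$.

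\noindent(4) Under the Parity Conjecture, \cite{BCHILM} also gives $X^{\frac12-\varepsilon}$ such twists of rank at least $2$. We do not improve that conditional statement.
\end{FourRemarks}

Our construction does not use the torsion points of $E$ to make ideal classes, so it gives classes of any odd order.

\begin{theorem}\label{thm:anyg}
Let $E/\Q$ be sign-suitable with $E(\Q)[2]=0$, and let $g\geq3$ be odd. Then for every $\varepsilon>0$, there are $\gg X^{\frac12+\frac1{2g-2}-\varepsilon}$ fundamental discriminants $-X<-D<0$ which satisfy (1) and (2) of Theorem~\ref{thm:main} and for which $\CL(-D)$ has an element of order $g$.
\end{theorem}

In Sections~\ref{sec2} and~\ref{sec3} we find $d_0$ and $\cC$ such that every $E_{-d_0pq}$ has rank $1$, first for curves without a rational point of order $2$ and then for curves with one. In Section~\ref{sec4} we count prime solutions of an equation $ax^2p+y^2q=m^g$, with $x^2$ and $y^2$ almost as large as $m$. Allowing such large $x$ and $y$ is what improves on $\frac12+\frac1{2g}$. The three theorems are proved in Section~\ref{sec5}. Appendix~\ref{app} contains a computation for torsion points of order $6$ and $10$.

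\section{Heegner Points and Theta Series Modulo 2}\label{sec2}

\begin{theorem}\label{thm:heegner}
Suppose that $E$ is sign-suitable and $E(\Q)[2]=0$. Then there are a square-free $d_0>0$ and a Chebotarev set $\cC$ such that $E_{-d_0pq}$ has analytic rank and Mordell--Weil rank $1$ for all distinct $p,q\in\cC$.
\end{theorem}

We adapt the argument modulo $2$ that Ono and Skinner \cite{OS} and Ono \cite{Ono} used for rank $0$. Our modular forms come from the familiar relation between supersingular reductions of Heegner points and ternary quadratic forms (see \cite{Gross2,JK}).

Fix the class of $d$ modulo squares at finitely many places, including those dividing $2N(E)\infty$. By Friedberg and Hoffstein \cite[Theorem B]{FH}, infinitely many of these $E_d$ have analytic rank $0$ or $1$, according as their root number is $1$ or $-1$. So by \eqref{eq:sign} we may choose $d^+>0$ such that $E':=E_{d^+}$ has $L(E',1)\neq0$ and has conductor $N$ divisible by a prime congruent to $11$ modulo $12$. Because of this prime, every noncuspidal point of $X_0(N)$ has automorphism group $\{\pm1\}$, both in characteristic $0$ and in characteristic prime to $6N$. Let $\pi:X_0(N)\to E'$ be a modular parametrization with $\pi(\infty)=0$, and write $L(E',s)=\sum a_nn^{-s}$.

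Suppose that $n>0$ and $\beta\in(\Z/2N\Z)^\times$ satisfy $\beta^2\equiv-n\pmod{4N}$. Consider the points $(\cE,C)$ of $X_0(N)$ for which $\frac12(\beta+\sqrt{-n})$ is an endomorphism of $\cE$ that kills $C$. Here endomorphisms are identified with their action on the tangent space. Let $y_{n,\beta}\in E'(\Q(\sqrt{-n}))$ be the sum of the images of these points under $\pi$. For square-free $n$ this is the usual Heegner point, and for $\gcd(f,2N)=1$ the Hecke relations \cite[\S I.1]{GKZ} give
\begin{equation}\label{eq:hecke}
y_{nf^2,\beta f}=\sum_{d\mid f}\mu(d)\Big(\frac{-n}{d}\Big)a_{f/d}\cdot y_{n,\beta}.
\end{equation}
By Gross and Zagier \cite{GZ}, for square-free $n$ the point $y_{n,\beta}$ has infinite order if and only if $E'_{-n}$ has analytic rank $1$. In that case $E'_{-n}(\Q)$ has rank $1$ by Kolyvagin \cite{Koly}. Another application of \cite{FH} gives a square-free $n_0$ such that some $y_0:=y_{n_0,\beta_0}$ has infinite order. Put $K_0:=\Q(\sqrt{-n_0})$.

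\begin{lemma}\label{lem:lambda}
There is a prime $\lambda\nmid6N$, inert in $K_0$, such that the reduction of $y_0$ in $E'(\F_{\lambda^2})$ has even order.
\end{lemma}

\begin{proof}
Let $\tau$ be complex conjugation. Since $E'(\Q)$ is finite, $P:=y_0-\tau y_0$ is a rational point of infinite order on $E'':=E'_{-n_0}$. At an inert prime, the reductions of $y_0$ and $\tau y_0$ have the same order. It therefore suffices to make the reduction of $P$ have even order.

Choose $P'$ with $2^tP'=P$. The map $\sigma\mapsto(\sigma-1)P'$ embeds $\Gal(K_0(E''[2^t],P')/K_0(E''[2^t]))$ in $E''[2^t]$, with index bounded independently of $t$ \cite{Bashmakov,Bertrand}. For large $t$ the image thus contains $E''[2]$. As $\sigma$ varies, the points $(\tau\sigma-1)P'$ then cover a coset of $E''[2]$. One of them lies outside the cyclic group $(\tau-1)E''[2^t]$.

Let $\lambda$ be a large prime with this Frobenius element $\tau\sigma$. It is inert in $K_0$, and the reduction of $P$ does not lie in $2^tE''(\F_\lambda)$. Hence that reduction has even order.
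\end{proof}

Fix a homomorphism $\psi:E'(\F_{\lambda^2})\to\Z/2^k\Z$ that does not kill the reduction of $y_0$. Let $\rho$ range over the nonzero elements of trace zero in $\F_{\lambda^2}$. Call $(n,\beta,\rho)$ \textit{compatible} if $\beta^2\equiv-n\pmod{4N}$ and $\rho^2=-n$. In that case $\lambda$ is inert in $\Q(\sqrt{-n})$, and we write $y_{n,\beta,\rho}\in E'(\F_{\lambda^2})$ for the reduction of $y_{n,\beta}$ along $\sqrt{-n}\mapsto\rho$. Throughout, $e(z):=e^{2\pi iz}$.

\begin{lemma}\label{lem:theta}
There are series $\Theta_{\beta,\rho}=\sum_{n>0} b_{\beta,\rho}(n)e(nz)$ with integer coefficients, and a multiple $R$ of $2N\lambda$, with the following properties.
\begin{enumerate}
\item If $(n,\beta,\rho)$ is compatible, then $b_{\beta,\rho}(n)\equiv\psi(y_{n,\beta,\rho})\pmod{2^k}$. Otherwise $b_{\beta,\rho}(n)=0$.
\item With $\vartheta:=\sum_{t\in\Z}e(t^2z)$, the products $\vartheta\Theta_{\beta,\rho}$ lie in $M_2(\Gamma_1(R))$, and the diamond operators permute them up to sign.
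\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\cE_i,C_i)$ be the supersingular points of $X_0(N)$ in characteristic $\lambda$. They are rational over $\F_{\lambda^2}$, so we may choose integers $c_i\equiv\psi(\pi(\cE_i,C_i))\pmod{2^k}$. Let $\Lambda_i$ be the lattice of endomorphisms of $\cE_i$ of trace zero. Under the degree form, these are positive definite ternary lattices, all of the same discriminant. Let $\Lambda_i(\beta,\rho)$ be the set of $\xi\in\Lambda_i$ such that $\xi$ acts on the tangent space by $\rho$ and $\frac12(\beta+\xi)$ is an endomorphism killing $C_i$. Define
$$\Theta_{\beta,\rho}:=\sum_ic_i\sum_{\xi\in\Lambda_i(\beta,\rho)}e(z\deg\xi).$$

If $\xi\in\Lambda_i(\beta,\rho)$ has degree $n$, then $\xi^2=-n$ and $N\mid\frac14(\beta^2+n)$, so $(n,\beta,\rho)$ is compatible. Given a compatible triple, choose a reduction map from the algebraic integers to $\overline\F_\lambda$ with $\sqrt{-n}\mapsto\rho$. Since $\lambda\nmid n$, each pair $(\cE_i,\xi)$ with $\xi\in\Lambda_i(\beta,\rho)$ of degree $n$ lifts uniquely to a curve with endomorphism $\sqrt{-n}$, by Deuring's theorem (see \cite{Gross1}). Since $\lambda\nmid2N$, the subgroup $C_i$ lifts uniquely and the condition on $\frac12(\beta+\xi)$ is preserved. As all automorphism groups are $\{\pm1\}$, reduction is a bijection from the points that define $y_{n,\beta}$ to the pairs $(i,\xi)$ of this kind. This proves (1).

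The set $\Lambda_i(\beta,\rho)$ is a union of cosets of $2N\lambda\Lambda_i$. Multiplication by a unit $t$ modulo $2N\lambda$ carries these cosets to those that make up $\Lambda_i(t\beta,t\rho)$. So (2) is the transformation law \cite[Proposition 2.1]{Shimura} for theta series of cosets in the quaternary lattices $\Lambda_i\oplus\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:heegner}]
Let $2^j$ be the largest power of $2$ that divides $b_{\beta,\rho}(n)$ for all $n,\beta,\rho$. By the choice of $\psi$, we have $j<k$. The forms $\Phi_{\beta,\rho}:=2^{-j}\vartheta\Theta_{\beta,\rho}$ have integer coefficients, which we denote by $\Phi_{\beta,\rho}[n]$. Since $\vartheta\equiv1\pmod 2$, we have
$$\Phi_{\beta,\rho}[n]\equiv2^{-j}b_{\beta,\rho}(n)\pmod 2.$$
Choose $n,\beta,\rho$ with $\Phi_{\beta,\rho}[n]$ odd and $n$ minimal. By \eqref{eq:hecke}, $n$ is square-free.

Since $E'(\Q)[2]=0$, there is a prime $s\nmid Rn$ with $a_s$ odd. Then $a_s-(\frac{-n}s)$ is even, so \eqref{eq:hecke} shows that $\Phi_{\beta',\rho'}[ns^2]$ is even for all $\beta',\rho'$. Put $\Phi:=\langle s\rangle^{-1}\Phi_{\beta,\rho}$, which equals $\pm\Phi_{\beta',\rho'}$ for some $\beta',\rho'$. We find
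$$(T_s^2\Phi)[n]=(T_s\Phi)[ns]=\Phi[ns^2]+s\,\Phi_{\beta,\rho}[n]\equiv1\pmod2.$$

The operators $T_p$ with $p\nmid R$ preserve the forms in $M_2(\Gamma_1(R))$ with integer coefficients. They are simultaneously diagonalizable, and their eigenvalues are traces of Frobenius in finitely many $2$-adic representations. Hence $T_p$ modulo $2$ depends only on the Frobenius class of $p$ in a finite Galois extension unramified outside $R$ (cf.\ \cite{Serre}). Let $\cC$ consist of the primes $p\nmid Rn$ in the class of $s$. For distinct $p,q\in\cC$, we get
$$\Phi[npq]=(T_pT_q\Phi)[n]\equiv(T_s^2\Phi)[n]\equiv1\pmod2.$$
So $(npq,\beta',\rho')$ is compatible and $\psi(y_{npq,\beta',\rho'})\neq0$. In particular, $y_{npq,\beta'}$ is not a torsion point of odd order. An irreducible cubic has no root in a quadratic field, so $E'(\Q(\sqrt{-npq}))$ has no point of order $2$. Therefore $y_{npq,\beta'}$ has infinite order. We take $d_0$ to be the square-free part of $d^+n$.
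\end{proof}

\section{A Descent for Curves with Rational 2-Torsion}\label{sec3}

In this section $t:=\dim_{\F_2}E(\Q)[2]$ is $1$ or $2$. Given a rational point $P$ of order $2$, write $E$ as $y^2=x(x^2+ax+b)$ with $P=(0,0)$. Let $b_P$ and $\Delta$ be the classes of $b$ and $a^2-4b$ in $\Q^\times/\Q^{\times2}$, so that $\Q(E[2])=\Q(\sqrt\Delta)$. The following condition also appears in \cite{Smith}.

\begin{definition}
We call $E$ \textbf{descent-suitable} if $b_P\notin\{1,\Delta\}$ for every rational point $P$ of order $2$.
\end{definition}

\begin{theorem}\label{thm:descent}
Suppose that $E(\Q)[2]\neq0$ and that $E$ is sign-suitable and descent-suitable. Then there are a square-free $d_0>0$ and a Chebotarev set $\cC$ such that the following hold for all distinct $p,q\in\cC$.
\begin{enumerate}
\item The twist $E_{-d_0pq}$ has root number $-1$ and $2^\infty$-Selmer corank at most $1$. By (C), its analytic rank and Mordell--Weil rank are therefore $1$.
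\item The class group of $\Q(\sqrt{-d_0pq})$ contains $\Z/2\Z\times\Z/4\Z$.
\end{enumerate}
\end{theorem}

We lower Selmer ranks one prime at a time, in the manner of Mazur and Rubin \cite{MR} and Klagsbrun \cite{Klagsbrun}. Identify $V:=E[2]$ with each $E_d[2]$. Let $\delta_d$ be the Kummer map of $E_d$, and put $W_v(d):=\delta_d(E_d(\Q_v))\subseteq H^1(\Q_v,V)$. This group is its own annihilator under the Tate pairing. Suppose that $p\nmid2N(E)$. If $\operatorname{ord}_p(d)$ is even, then $W_p(d)$ is the unramified subgroup $\Hur\cong V/(\mathrm{Frob}_p-1)V$. If it is odd, then $E_d(\Q_p^{\mathrm{ur}})[2^\infty]=V$, and so
\begin{equation}\label{eq:ram}
W_p(d)=\delta_d(E(\Q_p)[2]),\qquad W_p(d)\cap\Hur=0.
\end{equation}
The sequence $0\to\langle P\rangle\to V\to V/\langle P\rangle\to0$ gives an exact sequence
$$1\to\langle\Delta\rangle\to\Q^\times/\Q^{\times2}\xrightarrow{\ \iota_P\ }H^1(\Q,V)\xrightarrow{\ \pi_P\ }\Q^\times/\Q^{\times2},$$
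and similarly over $\Q_v$. We have $\pi_P\delta_d(P)=b_P$. The local pairing of $\iota_P(u)$ with $c$ is the Hilbert symbol $(u,\pi_Pc)_v$.

\begin{lemma}\label{lem:base}
Under the hypotheses of Theorem~\ref{thm:descent}, there is a square-free $d<0$, with a prime factor not dividing $2N(E)$, such that $w(E_d)=-1$ and $\dim\Sel_2(E_d)\leq t+1$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite set of places containing those that divide $2N(E)\infty$, with a class $d_v\in\Q_v^\times/\Q_v^{\times2}$ for each $v\in\Sigma$. Let $S\subseteq H^1(\Q,V)$ be the finite group of classes that lie in $W_v(d_v)$ for $v\in\Sigma$ and are unramified elsewhere. We start with the places dividing $2N(E)\infty$ and the local classes of a negative twist with root number $-1$.

Adding a prime $p$ to $\Sigma$, with $d_p=p$, replaces $S$ by a group $S'$. The classes in $S$ that are trivial at $p$ form a common subgroup $S^0$ of $S$ and $S'$. Let $Z\subseteq H^1(\Q_p,V)$ be the image of the group obtained by imposing no condition at $p$. By Poitou--Tate duality, $Z$ is its own annihilator. Moreover $S'/S^0\cong Z\cap W_p(p)$. We use two kinds of step.
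\begin{enumerate}
\item[(a)] Suppose that $S$ maps onto $\Hur$ at $p$. Then $Z=\Hur$, so $S'=S^0$ is smaller than $S$.
\item[(b)] Suppose that $S\subseteq\ker\pi_P$ and $0\neq\iota_P(u)\in S$. Since $u,b_P\notin\langle\Delta\rangle$, we can choose $p$ at which $\Delta$ is a residue and $u,b_P$ are nonresidues. Then $S^0$ has index $2$ in $S$. The annihilator of $\iota_P(u)$ in $W_p(p)$ is a line, and it is spanned by $\delta_p(P)$ because $(u,b_P)_p=1$. This line contains $Z\cap W_p(p)$. So either $S'=S^0$, or $\dim S'=\dim S$ and $S'\not\subseteq\ker\pi_P$.
\end{enumerate}

Let $t=1$. If $\pi_Pc\neq1$ for some $c\in S$, then (a) applies at any $p$ where $\Delta$ and $\pi_Pc$ are nonresidues. Otherwise (b) applies, unless $S=0$. Repeating these steps, we reach $S=0$.

Let $t=2$, so that $S\subseteq\operatorname{Hom}(G_\Q,V)$, and suppose that $\dim S\geq2$. Assume first that all three maps $\pi_P$ are injective on $S$. Then the three subgroups $\{\sigma: c(\sigma)\in\langle P\rangle\text{ for all }c\in S\}$ have index at least $4$. They do not cover $G_\Q$, so (a) applies at some $p$.

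Assume next that $S$ contains some $\iota_P(u)\neq0$. If $\pi_Pc\neq1$ for some $c\in S$, then (a) applies at any $p$ where $u$ and $\pi_Pc$ are nonresidues. If not, then (b) either lowers the dimension or, as $S^0\neq0$, leads to the case just treated. So for $t=2$ we reach $\dim S\leq1$.

In both cases we now have $\dim S\leq t-1$. Let $d_1$ be the product of the primes $p\in\Sigma$ with $\operatorname{ord}_p(d_p)$ odd. By Dirichlet's theorem, there is a prime $p^*\notin\Sigma$ such that $d:=-d_1p^*$ lies in the class $d_v$ for all $v\in\Sigma$. Then $w(E_d)=-1$ by \eqref{eq:sign}. The classes in $\Sel_2(E_d)$ that are trivial at $p^*$ lie in $S$, and $\dim W_{p^*}(d)\leq2$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
We first find a Frobenius class in $\Q(E[4])$ whose primes satisfy
\begin{equation}\label{eq:no4}
E(\F_p)[2^\infty]=E(\Q)[2].
\end{equation}
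For $t=1$, it suffices that $\Delta$ and $b_P$ be nonresidues. For $t=2$, write the action of $\sigma$ on $E[4]$ as $1+2\kappa_\sigma$. The $\kappa_\sigma$ form a subspace of $\operatorname{End}(V)$, and we need one of them to be invertible. If none is, then some line $\langle P\rangle$ lies in all their kernels or contains all their images. In either case $\delta_1(P)(\sigma)=\kappa_\sigma P\in\langle P\rangle$ for all $\sigma$. This gives $b_P=1$, a contradiction.

Take $d=-d_0$ from Lemma~\ref{lem:base}. By ramification, $\sqrt{d_0}\notin\Q(E[4])$. So there is a Chebotarev set $\cC$ for the field $\Q(E[4],\zeta_{8N(E)d_0})$ whose primes satisfy $p\nmid2N(E)d_0$, $(\frac{d_0}p)=1$, and \eqref{eq:no4}. For $p\in\cC$, the number $\#E_d(\F_p)$ equals $\#E(\F_p)$ if $p\equiv1\pmod4$, and equals $2(p+1)-\#E(\F_p)$ otherwise. Thus $\#E_d(\F_p)\equiv\pm\#E(\F_p)\pmod8$, and \eqref{eq:no4} also holds for $E_d$. It follows that the subgroup $\delta_d(E(\Q)[2])$ of $\Sel_2(E_d)$ maps isomorphically onto $\Hur$ at $p$. Hence the group $S_p$ of classes in $\Sel_2(E_d)$ that are trivial at $p$ has dimension at most $1$.

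(1) Let $p,q\in\cC$ be distinct. Then $pq$ is a square at every place dividing $2N(E)d_0\infty$. So $w(E_{dpq})=-1$, and $W_v(dpq)=W_v(d)$ for $v\neq p,q$. Let $c\in\Sel_2(E_{dpq})$. By \eqref{eq:ram}, after subtracting an element of $\delta_{dpq}(E(\Q)[2])$ we may assume that $c$ is trivial at $p$.

Now pair $c$ with $\delta_d(E(\Q)[2])$. The local pairings sum to zero, and they vanish away from $q$. So $c$ annihilates $\Hur$ at $q$, and therefore lies in $\Hur\cap W_q(dpq)=0$ there. Thus $c\in S_p$. This gives $\dim\Sel_2(E_{dpq})\leq t+1$, so the corank is at most $1$.

(2) Since $d_0>1$, at least three primes ramify in $\Q(\sqrt{-d_0pq})$, and the class group has $2$-rank at least $2$. The ideal of norm $pq$ has order exactly $2$, because $x^2+d_0pqy^2=4pq$ has no integer solutions. For every place $v$ we have $(pq,-d_0pq)_v=(pq,d_0)_v=1$. Indeed, $pq$ is a square at $v\mid2d_0\infty$, and $d_0$ is a square at $p$ and $q$. By genus theory, the class of this ideal is a square, so there is a class of order $4$.
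\end{proof}

\section{An Equation in Two Primes}\label{sec4}

Fix $g$, $d_0$, and $\cC$ as in Theorem~\ref{thm:pairs}, and fix $0<\eta<1$. Implied constants may depend on these. Suppose that $\cC$ belongs to the conjugacy class $C\subseteq\Gal(F/\Q)$, and let $F^{\mathrm{ab}}$ be the largest abelian subfield of $F$. Choose a multiple $Q$ of $2d_0$ with $F^{\mathrm{ab}}\subseteq\Q(\zeta_Q)$, and a unit $c$ modulo $Q$ that acts on $F^{\mathrm{ab}}$ as $C$ does. For large $M$, put
$$Y:=M^{\frac{1-\eta}2},\qquad H:=\lfloor M^\eta\rfloor,\qquad A:=\frac{(2M)^g}{Y^2},\qquad L:=\frac A{Y^2},\qquad\cL:=\log M,$$
and let $I:=[M^g/(27d_0Q^2Y^2),\,A]$. Note that $A\asymp M^{g-1+\eta}$ and $L\asymp H^gY^{2g-4}$.

We call $(x,y,m)$ \textit{admissible} if $x,y$ are distinct primes in $(Y,3Y]$ and
$$M<m\leq2M,\qquad\gcd(m,xy)=1,\qquad m\equiv c\ \text{ and }\ y\equiv c^{\frac{g-1}2}\pmod Q.$$

\begin{theorem}\label{thm:equation}
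The equation
\begin{equation}\label{eq:main}
d_0Q^2x^2\,p+y^2q=m^g
\end{equation}
has $\gg AM\cL^{-4}$ solutions with $(x,y,m)$ admissible and $p,q\in\cC\cap I$.
\end{theorem}

We need two standard facts. In both, $d\geq1$ and $B$ are fixed, and $Z$ and $1/\varrho$ exceed a fixed positive power of $M$. We write $\|\xi\|$ for the distance from $\xi$ to $\Z$.
\begin{enumerate}
\item[(W)] If $P(n)=\xi n^d+\cdots$ is a real polynomial and $|\sum_{n\in J}e(P(n))|\geq Z\cL^{-B}$ for an interval $J\subseteq[1,Z]$, then $\|k\xi\|\leq\cL^{O(1)}Z^{-d}$ for some positive integer $k\leq\cL^{O(1)}$.
\item[(V)] If $\|\xi n^d\|\leq\varrho$ for at least $Z\cL^{-B}$ integers $|n|\leq Z$, then $\|k\xi\|\leq\cL^{O(1)}\varrho Z^{-d}$ for some positive integer $k\leq\cL^{O(1)}$.
\end{enumerate}
The first is Weyl's inequality, and the case $d=1$ of the second is Vinogradov's lemma (see \cite[\S\S3--4]{GT}). For general $d$, take $s$ large. By Hua's mean value bound and Cauchy--Schwarz, the sums $n_1^d+\dots+n_s^d$ formed from the given integers take $\gg Z^d\cL^{-2sB}$ values. The case $d=1$ applies to these values.

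For a periodic function $\alpha$ on $\Z$, let $\|\alpha\|_2$ be its root mean square over a period.

\begin{lemma}\label{lem:weyl}
For each $B$ there is a $B_1$ with the following property. Let $u,v\ll Y^2$ be positive integers, let $\alpha$ have period $v$, and let $\beta$ have period $u$. Then for real $\theta$ we have
$$\Big|\sum_{M<m\leq2M}\alpha(m)\beta(m)\,e\Big(-\frac{\theta m^g}{uv}\Big)\Big|\leq\cL^{-B}M\|\alpha\|_2\|\beta\|_2,$$
unless $\|k\theta u^{g-2}\|\leq\cL^{B_1}H^{-g}$ for some positive integer $k\leq\cL^{B_1}$.
\end{lemma}

\begin{proof}
Let $K(m):=e(-\theta m^g/(uv))$ for $M<m\leq2M$, and $K(m):=0$ otherwise. Write $\mathbb E$ for an average over indices in $\{1,\dots,H\}$. Substituting $m=n+iu+jv$ and using periodicity, we see that the sum equals
$$\sum_n\mathbb E_{i,j}\,\alpha(n+iu)\beta(n+jv)K(n+iu+jv).$$
Here $n$ runs over an interval of length $O(M)$, because $uH,vH\ll M$. By two applications of Cauchy--Schwarz, the $n$th term is at most
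$$\big(\mathbb E_i|\alpha(n+iu)|^2\big)^{\frac12}\big(\mathbb E_j|\beta(n+jv)|^2\big)^{\frac12}\,U(n)^{\frac14}$$
in absolute value, where
$$U(n):=\mathbb E_{j,j'}\big|\mathbb E_iK(n+iu+jv)\overline{K(n+iu+j'v)}\big|^2.$$
The sum over $n$ of the product of the first two factors is $\ll M\|\alpha\|_2\|\beta\|_2$. So if the stated bound fails, then $U(n)\gg\cL^{-4B}$ for some $n$. For some $j'$, the inner average is then $\gg\cL^{-2B}$ in absolute value for $\gg H\cL^{-4B}$ values of $j$.

The inner sum runs over an interval of $i$, and its phase is a polynomial with top term $-g\theta u^{g-2}(j-j')\,i^{g-1}$. By (W) and the pigeonhole principle, a single positive $k\leq\cL^{O(1)}$ satisfies
$$\|kg\theta u^{g-2}(j-j')\|\leq\cL^{O(1)}H^{1-g}$$
for at least $H\cL^{-O(1)}$ values of $j$. Now apply (V) with $d=1$.
\end{proof}

The exceptional set of $\theta$ in Lemma~\ref{lem:weyl} is too large to handle for a single $u$, so we average over $u$. Call a function \textit{balanced} if, for every $B$, its sum over any finite arithmetic progression of common difference at most $\cL^B$ is $O_B(A\cL^{-B})$.

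\begin{lemma}\label{lem:bilinear}
Fix positive integers $a,b$. For primes $x,y\in(Y,3Y]$ with $\gcd(ax,by)=1$, put $u:=ax^2$ and $v:=by^2$. Let $\mathcal M_{x,y}$ consist of the $m\in(M,2M]$ that lie in a given set of units modulo $u$ and in a given set of units modulo $v$. Define
$$\Lambda_{x,y}(f_1,f_2):=\sum_{m\in\mathcal M_{x,y}}\ \sum_{un_1+vn_2=m^g}f_1(n_1)f_2(n_2).$$
Suppose that $f_1,f_2\ll\cL$ are supported on $[1,A]$ and that one of them is balanced. Then for every $B$,
$$\sum_{x,y}|\Lambda_{x,y}(f_1,f_2)|\ll_BAM\cL^{2-B}.$$
\end{lemma}

\begin{proof}
By symmetry, we may assume that $f_1$ is balanced. Put $\delta:=\cL^{-B}$. Let $\omega_v$ and $\omega_u$ be the indicator functions of the two sets of units, and set
\begin{align*}
\alpha_\theta(m)&:=\omega_v(m)\sum_{un\equiv m^g\ (\mathrm{mod}\ v)}f_1(n)e(\theta n/v),\\
\beta_\theta(m)&:=\omega_u(m)\sum_{vn\equiv m^g\ (\mathrm{mod}\ u)}f_2(n)e(\theta n/u).
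\end{align*}
The two congruences together say that $(un_1+vn_2-m^g)/(uv)$ is an integer. Hence
$$\Lambda_{x,y}(f_1,f_2)=\int_0^1\sum_{M<m\leq2M}\alpha_\theta(m)\beta_\theta(m)\,e\Big(-\frac{\theta m^g}{uv}\Big)\,d\theta.$$
The map $m\mapsto m^g$ has fibers of bounded size on the units modulo $v$. Writing $S(\xi):=\sum_nf_1(n)e(n\xi)$, we therefore have
$$\|\alpha_\theta\|_2^2\ll G_y(\theta):=\frac1v\sum_{r\bmod v}\Big|\sum_{n\equiv r\ (\mathrm{mod}\ v)}f_1(n)e(\theta n/v)\Big|^2=\frac1{v^2}\sum_{j\bmod v}\Big|S\Big(\frac{j+\theta}v\Big)\Big|^2.$$
Note that $G_y$ does not depend on $x$. Likewise $\|\beta_\theta\|_2^2\ll G_x'(\theta)$, where $G_x'$ is formed from $f_2$ and $u$. By orthogonality, $\int_0^1G_y$ and $\int_0^1G'_x$ are $O(L\cL^2)$.

Let $\mathcal B_x\subseteq[0,1]$ be the exceptional set of Lemma~\ref{lem:weyl} for $u=ax^2$. We use that lemma outside $\mathcal B_x$, and the trivial bound $O(M\|\alpha_\theta\|_2\|\beta_\theta\|_2)$ on $\mathcal B_x$. Since $Y^2L=A$, Cauchy--Schwarz gives
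$$\sum_{x,y}|\Lambda_{x,y}(f_1,f_2)|\ll\delta MA\cL^2+M(A\cL^2)^{\frac12}\Big(\sum_{x,y}\int_{\mathcal B_x}G_y\Big)^{\frac12}.$$
It remains to show that
\begin{equation}\label{eq:bad}
\sum_{x,y}\int_{\mathcal B_x}G_y\ll\delta^2A\cL^2.
\end{equation}

Let $\mathfrak M$ be the set of $\theta$ that lie in $\mathcal B_x$ for at least $\delta^2Y$ values of $x$. The complement of $\mathfrak M$ contributes at most $\delta^2Y\sum_y\int_0^1G_y\ll\delta^2A\cL^2$ to \eqref{eq:bad}.

Let $\theta\in\mathfrak M$. A single $k_1\leq\cL^{B_1}$ satisfies $\|k_1\theta a^{g-2}x^{2g-4}\|\leq\cL^{B_1}H^{-g}$ for at least $Y\cL^{-O(1)}$ values of $x$. We apply (V) with $d=2g-4$, and recall that $H^gY^{2g-4}\asymp L$. For some $B_2$ depending on $B$, this gives integers $k,l$ with
$$|\theta-l/k|\leq\cL^{B_2}/L,\qquad1\leq k\leq\cL^{B_2}.$$
In particular, $\mathfrak M$ has measure $O(\cL^{3B_2}/L)$. The frequencies in $G_y(\theta)$ are
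$$\frac{j+\theta}v=\frac{jk+l}{kby^2}+O\Big(\frac{\cL^{B_2}}A\Big).$$

For each $y$, exactly $b$ values of $j$ satisfy $y^2\mid jk+l$. For these, the fraction has denominator dividing $kb$. Since $f_1$ is balanced, partial summation gives $|S((j+\theta)/v)|^2\ll A^2\cL^{-B'}$ for every $B'$.

For all other $j$, the reduced denominator is divisible by $y$. As $y$ and $j$ vary, these fractions are thus distinct modulo $1$, with gaps $\gg1/(kY^4)$. Since $Y^4=M^{2-2\eta}$ and $A\gg M^{2+\eta}$, the corresponding frequencies are $1/A$-separated. By the large sieve \cite[Theorem 7.7]{IK}, the sum of $|S|^2$ over all of them is $O(A^2\cL^2)$. Altogether, for $\theta\in\mathfrak M$ we have
$$\sum_yG_y(\theta)\ll Y^{-4}\big(YA^2\cL^{-B'}+A^2\cL^2\big)\ll YL^2\cL^{-B'}.$$
So $\mathfrak M$ contributes $O(A\cL^{3B_2-B'})$ to \eqref{eq:bad}, and we take $B'$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equation}]
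We compare the primes with the usual sifted model. Let $W$ be the product of the primes $\ell\leq\exp(\sqrt\cL)$ with $\ell\nmid Q$, and let $\kappa:=|C|/[F:F^{\mathrm{ab}}]$. For $n\in I$ with $n\equiv c\pmod Q$, put
$$f(n):=\mathbf 1_{n\in\cC}\log n,\qquad f^\sharp(n):=\kappa\,\frac{QW}{\varphi(QW)}\,\mathbf 1_{\gcd(n,W)=1}.$$
Let both functions vanish at all other $n$. They are $O(\cL)$.

We claim that $f-f^\sharp$ is balanced. It suffices to consider classes $r$ modulo $k$, where $Q\mid k$ and $k\leq\cL^B$. Both functions vanish on this class unless $\gcd(r,k)=1$ and $r\equiv c\pmod Q$. In that case, each has sum $\kappa|J|/\varphi(k)+O_B(A\cL^{-B})$ over the part of the class in an interval $J\subseteq I$. For $f^\sharp$, this is the fundamental lemma of the sieve \cite[Chapter 6]{IK}. For $f$, it is the Siegel--Walfisz form of the Chebotarev theorem, since $F\cap\Q(\zeta_k)=F^{\mathrm{ab}}$. (It follows from Mitsui's theorem \cite{Mitsui} for ray classes of the fixed field of an element of $C$.)

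Apply Lemma~\ref{lem:bilinear} with $a=d_0Q^2$ and $b=1$, where $\mathcal M_{x,y}$ is the set of $m$ for which $(x,y,m)$ is admissible. Using the pairs $(f-f^\sharp,f)$ and $(f^\sharp,f-f^\sharp)$, we obtain
\begin{equation}\label{eq:compare}
\sum_{x,y}\Lambda_{x,y}(f,f)=\sum_{x,y}\Lambda_{x,y}(f^\sharp,f^\sharp)+O(AM\cL^{-3}).
\end{equation}

Fix an admissible triple. The integer solutions of $un_1+vn_2=m^g$ with $n_1\equiv c\pmod Q$ form a progression $(n_1,n_2)=(r_1+Qvs,\ r_2-Qus)$ with $s\in\Z$. They satisfy $n_2\equiv c\pmod Q$, because $u\equiv0$, $v\equiv c^{g-1}$, and $m\equiv c\pmod Q$. The conditions $un_1,vn_2\geq m^g/3$ place $n_1$ and $n_2$ in $I$, and they hold on an interval of $s$ of length $\asymp L$.

Each prime $\ell\mid W$ is odd and does not divide $Quv$, so it excludes at most two classes of $s$. By the fundamental lemma, the triple contributes
$$\gg L\prod_{\ell\mid W}\Big(1-\frac2\ell\Big)\Big(1-\frac1\ell\Big)^{-2}\gg L$$
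to the sum on the right of \eqref{eq:compare}. There are $\gg Y^2M\cL^{-2}$ admissible triples, so the left side is $\gg AM\cL^{-2}$. Removing the weights $\log p\log q$ proves the theorem.
\end{proof}

\section{Counting Discriminants}\label{sec5}

We pass from solutions of \eqref{eq:main} to ideal classes, and remove repetitions, as Soundararajan does in \cite{Sound}.

\begin{proof}[Proof of Theorem~\ref{thm:pairs}]
Take a solution counted by Theorem~\ref{thm:equation}. Since $p,q>m$, the integer $m$ is prime to $Qxypq$. In particular $m$ is odd and $p\neq q$. Put $d:=d_0pq$ and $\gamma:=qy+Qx\sqrt{-d}$, which has norm $qm^g$. No prime ideal above $m$ divides both $\gamma$ and $\bar\gamma$, because $\gamma+\bar\gamma=2qy$. Hence $(\gamma)=\mathfrak q\mathfrak m^g$, where $\mathfrak q^2=(q)$, and $\mathfrak m$ has norm $m$ and is prime to its conjugate.

The order $g'$ of the class of $\mathfrak m^2$ therefore divides $g$. A generator of $\mathfrak m^{2g'}$ is not rational, so $m^{2g'}\geq d/4\gg M^{2g-2}$. This excludes $g'\leq g/3$, and so $g'=g$.

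Let $r(p,q)$ be the number of admissible triples that solve \eqref{eq:main} for given $p,q\in\cC\cap I$. Two different such triples satisfy
$$d_0Q^2p\,(xy'-x'y)(xy'+x'y)=m^gy'^2-m'^gy^2.$$
The left side is nonzero, since $x/y=x'/y'$ would force the triples to agree. Given $m,m',y,y'$, the divisor bound leaves $O(M^\eta)$ choices for $p,x,x'$, and these determine $q$. Thus
$$\sum_{p,q}r(p,q)\big(r(p,q)-1\big)\ll M^{2+\eta}Y^2=M^3\ll AM^{1-\eta}.$$
By Theorem~\ref{thm:equation}, there are then $\gg AM\cL^{-4}$ pairs with $r(p,q)>0$. Choose $M$ so that $A^2=X$. Then $AM\asymp X^{\frac12+\frac1{2(g-1+\eta)}}$, and we take $\eta$ small.
\end{proof}

The last two ingredients are consequences of known theorems.

\begin{lemma}\label{lem:h}
Condition (2) of Theorem~\ref{thm:main} fails for at most $X^{\frac25+o(1)}$ fundamental discriminants $-X<-D<0$.
\end{lemma}

\begin{proof}
By \cite[Proposition 2.2]{GS}, all but $X^{\frac25+o(1)}$ primitive characters of conductor at most $X$ satisfy
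$$L(1,\chi)=(1+o(1))\prod_{p\leq(\log X)^5}\Big(1-\frac{\chi(p)}p\Big)^{-1}.$$
Suppose that $\chi_{-D}$ does, and that $D>X^{2/5}$. Mertens' theorem and the class number formula give $h(-D)\geq(\frac\pi{30e^{\gamma_0}}+o(1))\sqrt D/\log\log D$, where $\gamma_0$ is Euler's constant. Finally, $\frac\pi{30e^{\gamma_0}}>0.058$.
\end{proof}

\begin{lemma}\label{lem:smith}
Fix a class in $\Q_v^\times/\Q_v^{\times2}$ for each $v\mid2N(E)\infty$, negative at $\infty$. Then $\gg X$ fundamental discriminants $-X<-D<0$ lie in these classes and have $\Z/2\Z\times\Z/8\Z\subseteq\CL(-D)$.
\end{lemma}

\begin{proof}
We apply \cite[Theorem 2.14]{Smith} to the module $T:=\Q_2/\Z_2$, with the zero local condition at the given places. This module is in Smith's non-self-dual case. Indeed, $T[2]$ has order $2$ and $T/T[2]\cong T$, so every twist is favored and there are no extra submodules or automorphisms. There is no self-dual structure, since $\Z/4\Z\not\cong\mu_4$ over $\Q$. There are no universal Selmer elements, since a homomorphism that vanishes on every procyclic subgroup is zero.

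For quadratic characters $\chi$ with the given local classes, the theorem says that the $2^k$-ranks of $\Sel T^\chi$ are distributed in the limit as a Markov chain. The probability of passing from $n$ to $j$ is the probability that a random $(n-u)\times n$ matrix over $\F_2$ has kernel of dimension $j$, and the initial distribution is its limit as $n\to\infty$. Here $-u\geq0$ is the number of given places at which $\chi$ is trivial. In particular, a positive proportion of these $\chi$ have $\Sel T^\chi\cong\Z/8\Z$.

Let $K$ be the field of such a $\chi$. Restriction to $K$ is injective on $H^1(\Q,T^\chi)$, because $H^1(K/\Q,T^\chi)=T/2T=0$. It sends Selmer classes to unramified characters of $G_K$. So the class group of $K$ has an element of order $8$. By genus theory, its $2$-rank is at least $2$ with $o(X)$ exceptions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anyg}]
Apply Theorem~\ref{thm:pairs}, with $X/(4d_0)$ in place of $X$, to the pair $(d_0,\cC)$ from Theorem~\ref{thm:heegner}. Then discard the exceptions in Lemma~\ref{lem:h}.
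\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:h}, we may ignore condition (2). If $g>1$ and $E(\Q)[2]=0$, then $E_{\mathrm{tor}}(\Q)\cong\Z/g\Z$, and Theorem~\ref{thm:anyg} applies.

Suppose that $g>1$ and $E(\Q)[2]\neq0$. By Mazur's theorem, $E_{\mathrm{tor}}(\Q)$ embeds in $\Z/2\Z\times\Z/4\Z\times\Z/g\Z$. By Lemma~\ref{lem:app} below, $E$ is isogenous to a descent-suitable curve. Isogenies preserve the ranks and root numbers of all twists. So the result follows from Theorems~\ref{thm:descent} and~\ref{thm:pairs}.

Finally, if $g=1$, then $E_{\mathrm{tor}}(\Q)$ embeds in $\Z/2\Z\times\Z/8\Z$. Apply Lemma~\ref{lem:smith} to the local classes of a negative twist with root number $-1$. By \eqref{eq:sign} and (G), all but $o(X)$ of the resulting twists have analytic rank $1$. They have Mordell--Weil rank $1$ by \cite{GZ,Koly}.
\end{proof}

\appendix
\section{Curves with a Point of Order 6 or 10}\label{app}

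\begin{lemma}\label{lem:app}
Suppose that $E(\Q)$ has a point of order $2$ and a point of odd prime order $\ell$. Then $E$ is isogenous over $\Q$ to a descent-suitable curve with a rational point of order $2$.
\end{lemma}

\begin{proof}
By Mazur's theorem, $\ell\in\{3,5\}$. We first show that $b_P\neq\Delta$ for every rational point $P$ of order $2$. Such a point is a multiple of a rational point of order $2\ell$. Moving $P$ to the origin in Kubert's families \cite{Kubert} gives a model $y^2=x(x^2+ax+b)$, depending on a parameter $z\in\Q$, as follows.

For $\ell=3$, we have
$$a=1+6z-3z^2,\qquad b=-16z^3,\qquad a^2-4b=(z+1)^3(9z+1).$$
Up to squares, $b(a^2-4b)$ equals $s(s-1)(s-9)$, where $s=-9z$. For $\ell=5$, we have
\begin{gather*}
a=-(2z^2-2z+1)(4z^4-12z^3+6z^2+2z-1),\\
b=16z^5(z-1)^5(z^2-3z+1),\qquad a^2-4b=(2z-1)^5(4z^2-2z-1).
\end{gather*}
Up to squares, $b(a^2-4b)$ equals $s(s+1)(s-4)$, where $s=(1-2z)/(z^2-z)$.

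The curves $y^2=s(s-1)(s-9)$ and $y^2=s(s+1)(s-4)$ have conductors $24$ and $40$. Each has Mordell--Weil group $\Z/2\Z\times\Z/2\Z$ \cite{Cremona}. So the nonzero number $b(a^2-4b)$ is never a square, which proves that $b_P\neq\Delta$.

If all of $E[2]$ is rational, then $\Delta=1$, and $E$ is descent-suitable. Otherwise $P$ is unique, and $E$ is descent-suitable unless $b_P=1$. In that case $E/\langle P\rangle$ has full rational $2$-torsion and a rational point of order $\ell$, so it is descent-suitable.
\end{proof}

\end{document}
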